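\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\fin}{f_{\rm in}}
\newcommand{\zz}{\langle z\rangle}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1:} \underline{#2}.}

\title[Nonlinear kinetic Fokker--Planck equations]{Nonlinear kinetic Fokker--Planck equations:\\ well-posedness and diffusion limits by $L^1$ contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
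We give short proofs of the well-posedness and diffusion limit theorems of Bouin, Dolbeault and Mellet for the kinetic Fokker--Planck equation with diffusion $\Delta_vf^m$. Compactness comes from $L^1$ contraction, and the limit equation is read off one exact identity. Uniqueness follows from an energy identity, which we prove by means of an obstacle problem.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{A kinetic equation with nonlinear diffusion}

Kinetic Fokker--Planck equations govern the phase space density of particles that are slowed by friction and agitated by noise. On long time scales the velocities equilibrate, and only a diffusion of the spatial density remains. If the strength of the noise depends on the density, this diffusion is expected to be of porous medium or fast diffusion type. The model considered here is
\begin{equation}\label{eq}
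\pa_tf+v\cdot\na_xf=\Delta_vf^m+\dv_v(vf),\qquad f(0)=\fin,
\end{equation}
where $m>0$, $m\ne1$ and $(x,v)\in Q:=\Omega\times\R^d$. The set $\Omega$ is $\R^d$ or a flat torus $\T^d$ of any period.

Bouin, Dolbeault and Mellet \cite{BDM} give five theorems on the well-posedness of \eqref{eq} and on its diffusion limit. Their solutions are built through successive regularisations, a fixed point argument and averaging lemmas. Their diffusion limit uses another averaging lemma, an entropy--entropy production inequality and inequalities of Csisz\'ar--Kullback type. For the equation without friction, Brigati, Carlier and Dolbeault \cite{BCD} construct solutions by splitting, when $|m-1|<1/d$ and the datum lies between two self-similar profiles. Hao, Wu and Zhang \cite{HWZ} treat its fast diffusion range and prove uniqueness among renormalized kinetic solutions. A variational scheme for \eqref{eq} is studied in \cite{BCDQ}. For relaxation operators with the same equilibria, the diffusion limit was obtained in \cite{DMOS} by compensated compactness.

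We prove the five theorems of \cite{BDM} without the tools just listed for them, and we treat both ranges of $m$ and both choices of $\Omega$ together. The only nonlinear theory we quote is that of the classical equation $\pa_tu=\Delta u^m$.

Several ingredients are borrowed. The splitting scheme, and its compactness by contraction and translations in the manner of Kru\v zkov \cite{Kru}, are those of \cite[Section 2.2]{BCD}. We simplify that argument by working locally, which removes its weighted estimates. The variable $x+\eps v$, on which our diffusion limit rests, is classical for linear overdamped limits; see for instance \cite{DLPS}. Uniqueness requires a new argument. The duality proof of \cite[Proposition 2.3]{BDM} omits the term $\na_x\psi\cdot\na_v\psi$ produced by commuting $\na_v$ with $v\cdot\na_x$, and this term has no sign. We prove uniqueness in the same class by another method.

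\subsection{Equilibria and entropy}

Let $\mathsf L[u]=\Delta_vu^m+\dv_v(vu)$. For $m>\frac{d-2}d$, the equilibrium of $\mathsf L$ with mass $\rho>0$ is
\[
G[\rho](v)=\Big(\mu[\rho]-\frac{m-1}{2m}|v|^2\Big)_+^{\frac1{m-1}},\qquad
\mu[\rho]=\mu_1\rho^{k-1},\qquad \frac1{k-1}=\frac1{m-1}+\frac d2,
\]
and we set $G[0]=0$. Since $G[\rho]$ increases with $\rho$, we have $\|G[\rho]-G[\rho']\|_{L^1(\R^d)}=|\rho-\rho'|$. For $m>\frac d{d+2}$, scaling and differentiation under the integral give
\begin{equation}\label{nu}
\nu(\rho):=\int G[\rho]^m\,dv=\nu_1\rho^k,\qquad \nu'(\rho)=\frac m{m-1}\,\rho\,\mu'[\rho].
\end{equation}
We write $\iint$ for integration over $Q$. The entropy and its dissipation are
\[
\E[f]=\iint\Big(\frac{f^m}{m-1}+\frac{|v|^2}2f\Big),\qquad
D[f]=\iint\frac{|\na_vf^m+vf|^2}f=\iint f\Big|v+\frac m{m-1}\na_vf^{m-1}\Big|^2 .
\]
Let $N$ be the number of unbounded directions of $Q$, so that $N=d$ if $\Omega=\T^d$ and $N=2d$ if $\Omega=\R^d$. We put $\zz^2=1+|x|^2+|v|^2$. On the torus, all weights and cut-offs in $x$ are to be omitted.

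\subsection{Well-posedness}

A \emph{weak solution} is a function $f\ge0$ which solves \eqref{eq}, with its initial condition, in the sense of distributions, and such that for all $T>0$
\[
f\in L^\infty(0,T;L^1\cap L^\infty(Q)),\qquad \na_vf^m\in L^2((0,T)\times Q).
\]
This is the class of \cite[Proposition 2.3]{BDM}.

\begin{theorem}[Well-posedness]\label{thm1}
Let $m>\frac{N-2}N$ and $0\le\fin\in L^1\cap L^\infty(Q)$. Then \eqref{eq} has a unique weak solution $f$. It belongs to $C([0,\infty);L^1(Q))$, conserves mass, and has the following properties.
\begin{enumerate}[\rm(i)]
\item $\na_vf^{q/2}\in L^2((0,T)\times Q)$ for all $q>m$ and $T>0$.
\item Any two solutions satisfy $\|(f(t)-\tilde f(t))_+\|_1\le\|(\fin-\tilde f_{\rm in})_+\|_1$.
\item If $\fin\le G[M]$, then $f(t)\le G[M]$ for all $t$.
\item If $m>\frac N{N+2}$, then
\begin{equation}\label{ent}
\E[f(t)]+\int_0^tD[f(s)]\,ds\le\E[\fin].
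\end{equation}
If moreover $\iint\zz^2\fin<\infty$, then $\iint\zz^2f(t)$ is locally bounded in $t$ and all terms of \eqref{ent} are finite.
\end{enumerate}
\end{theorem}

For data without second moments, \eqref{ent} is read in $[0,\infty]$, each integral being placed on the side where it is nonnegative. Theorem \ref{thm1} contains \cite[Theorems 1.2 and 1.3]{BDM}, with the same exponents and without their moment assumptions. (For $m<1$, the singular barrier with $\mu=0$ follows from (ii) and (iii), applied to $\min(\fin,G[M])$ with $M\to\infty$.)

\subsection{Diffusion limits}

\subsubsection{Formal derivation}
For $\eps\in(0,1]$, let $f_\eps$ solve
\begin{equation}\label{eqe}
\eps^2\pa_tf_\eps+\eps\,v\cdot\na_xf_\eps=\mathsf L[f_\eps],\qquad f_\eps(0)=f_{{\rm in},\eps},
\end{equation}
and let $\rho_\eps=\int f_\eps\,dv$. Theorem \ref{thm1} applies after rescaling $t$ and $x$, with $\eps^{-2}D$ in place of $D$. If \eqref{eqe} is tested with $\varphi(x+\eps v)$, the transport and friction terms cancel, and
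\begin{equation}\label{key}
\frac d{dt}\iint\varphi(x+\eps v)\,f_\eps=\iint(\Delta\varphi)(x+\eps v)\,f_\eps^m .
\end{equation}
If $f_\eps\to G[\rho]$, this becomes the weak form of
\begin{equation}\label{lim}
\pa_t\rho=\nu_1\Delta\rho^k,\qquad\rho(0)=\rho_{\rm in}.
\end{equation}
Problem \eqref{lim} has at most one bounded distributional solution in $C([0,T];L^1(\Omega))$. On $\R^d$ this is proved in \cite{BC}. On $\T^d$, the $H^{-1}$ distance between two such solutions is nonincreasing, because $\nu$ is monotone.

\subsubsection{Convergence by compactness}

\begin{theorem}[Diffusion limit]\label{thm2}
Let $m>\frac N{N+2}$, and let $\fin\in L^1(Q)$ satisfy $0\le\fin\le G[M]$. Assume that $0\le f_{{\rm in},\eps}\in L^1\cap L^\infty(Q)$ and $f_{{\rm in},\eps}\to\fin$ in $L^1(Q)$. Then, for all $T>0$,
\[
\rho_\eps\to\rho\ \text{ in }C([0,T];L^1(\Omega)),\qquad f_\eps\to G[\rho]\ \text{ in }L^1((0,T)\times Q),
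\]
where $\rho$ is the bounded solution of \eqref{lim} with $\rho_{\rm in}=\int\fin\,dv$.
\end{theorem}

This contains \cite[Theorems 1.4 and 1.5]{BDM}. No assumption on the moments or on the entropy of $\fin$ is needed.

\subsubsection{Convergence of the relative entropy}
Given a solution $\rho$ of \eqref{lim}, let $p=\frac m{m-1}\mu[\rho]$ and $w=-\na_xp$. The relative entropy introduced in \cite{BDM} is
\[
\mathscr H_\eps(t)=\iint\Big(\frac{f_\eps^m}{m-1}+\frac{|v-\eps w|^2}2f_\eps-pf_\eps\Big)+\int_\Omega\nu(\rho).
\]

\begin{theorem}[Relative entropy]\label{thm3}
Let $\Omega=\T^d$ and $m>\frac d{d+2}$. Let $\rho$ be a bounded solution of \eqref{lim} such that $D^2\rho^{k-1}$ and $\pa_t\na\rho^{k-1}$ are bounded on $(0,T)\times\T^d$, and let $f_{{\rm in},\eps}=G[\rho_{\rm in}](v-\eps w(0,x))$. Then $\mathscr H_\eps\to0$ uniformly on $[0,T]$, and $f_\eps\to G[\rho]$ in $L^1((0,T)\times Q)$.
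\end{theorem}

This is \cite[Theorem 1.9]{BDM}, where the boundedness of $\rho_{\rm in}$ is implicit, since $f_\eps$ is defined only for bounded data. We obtain it as a corollary of Theorem \ref{thm2}. We do not reprove the differential inequality of \cite[Proposition 1.8]{BDM}, which gives a rate in addition.

\section{Existence and uniqueness of weak solutions}

We start from the spatially homogeneous equation $\pa_tu=\mathsf L[u]$. The substitution $u=e^{dt}U(\theta(t),e^tv)$, with $\theta'=e^{(2+d(m-1))t}$, turns it into $\pa_\theta U=\Delta U^m$. The following facts are therefore classical. See \cite{BC,HP,V06,V07}, and \cite{CT,CV,DT} for the entropy.

\begin{proposition}\label{hom}
Let $m>\frac{d-2}d$ and $0\le u_0\in L^1\cap L^\infty(\R^d)$. The problem $\pa_tu=\mathsf L[u]$, $u(0)=u_0$, has a unique distributional solution $u(t)=\mathsf S_tu_0\ge0$ in $C([0,\infty);L^1)$ that is bounded on bounded time intervals. Moreover:
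\begin{enumerate}[\rm(a)]
\item Mass is conserved, $\|u(t)\|_\infty\le e^{dt}\|u_0\|_\infty$, and $\|(\mathsf S_tu_0-\mathsf S_t\tilde u_0)_+\|_1\le\|(u_0-\tilde u_0)_+\|_1$.
\item For $r>1$, $\ \int u(t)^r+c_{r,m}\int_0^t\!\int|\na u^{(m+r-1)/2}|^2\le e^{(r-1)dt}\int u_0^r$, with $c_{r,m}>0$.
\item If $m>\frac d{d+2}$ and $u_0$ has a finite second moment, then so does $u(t)$, and \eqref{ent} holds for $u$, with integrals in $v$ only.
\end{enumerate}
\end{proposition}

Uniqueness implies that $\mathsf S_tG[M]=G[M]$ and $\mathsf S_t[u_0(\cdot+b)]=(\mathsf S_tu_0)(\cdot+e^{-t}b)$.

We shall twice use the following form of Ascoli's theorem. Suppose that the functions $u_n(t)$, $t\in[0,T]$, lie in a compact subset of $L^1$ (or of $L^1_{\rm loc}$), and that for some $\delta_n\to0$ and every test function $\varphi$,
\begin{equation}\label{asc}
\Big|\int(u_n(t)-u_n(s))\,\varphi\Big|\le C_\varphi\,(|t-s|+\delta_n).
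\end{equation}
Then a subsequence converges in that space, uniformly on $[0,T]$, to a continuous limit. Indeed, on a compact set the strong topology coincides with that of distributions.

\subsection{Construction of a solution}\label{sec:ex}

\step{1}{Splitting}
Fix $\tau\in(0,1]$. Starting from $f^\tau(0)=\fin$, define
\[
f^\tau(t,x,\cdot)=\mathsf S_{t-j\tau}f^\tau(j\tau,x,\cdot)\quad\text{for }j\tau\le t<(j+1)\tau,\qquad
f^\tau(j\tau,x,v)=f^\tau(j\tau^-,x-\tau v,v)\quad\text{for }j\ge1 .
\]
The shear $(x,v)\mapsto(x-\tau v,v)$ preserves Lebesgue measure and every function of $v$. Hence $f^\tau$ satisfies (a) and (b), with integrals over $Q$, and $\fin\le G[M]$ implies $f^\tau\le G[M]$. For $\varphi\in C^\infty_c([0,\infty)\times Q)$,
\begin{multline}\label{weak}
\Big[\iint f^\tau\varphi\Big]_0^t=\int_0^t\!\iint\big(f^\tau\pa_t\varphi+(f^\tau)^m\Delta_v\varphi-f^\tau v\cdot\na_v\varphi\big)\\
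+\sum_{1\le j\le t/\tau}\iint f^\tau(j\tau^-)\,\big(\varphi(j\tau,x+\tau v,v)-\varphi(j\tau,x,v)\big).
\end{multline}

\step{2}{The limit $\tau\to0$}
Let $\sigma(t)=\tau\sum_{1\le j\le t/\tau}e^{-j\tau}\in[0,1]$. By induction on $j$, the scheme started from $\fin(x+a,v+b)$ is
\[
f^\tau\big(t,\,x+a+\sigma(t)b,\,v+e^{-t}b\big).
\]
So a translation of size $\delta$ at a time $t\le T$ comes from a translation of the datum of size at most $3e^T\delta$. By contraction and the Riesz--Kolmogorov theorem, the $f^\tau(t)$ lie in a compact subset of $L^1_{\rm loc}(Q)$. Identity \eqref{weak} gives \eqref{asc} with $\delta_n=\tau$. A subsequence thus converges in $L^1_{\rm loc}$, locally uniformly in $t$, to some $f\in C([0,\infty);L^1_{\rm loc})$.

The last term of \eqref{weak} is, up to $O(\tau)$, a Riemann sum, and it tends to $\int_0^t\iint f\,v\cdot\na_x\varphi$. Hence $f$ solves \eqref{eq}. The bounds in $L^1\cap L^\infty$ and (iii) pass to the limit, and (b) with $r=q-m+1$ gives (i). The choice $q=2m$ shows that $f$ is a weak solution.

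Uniqueness and conservation of mass are proved in Section \ref{sec:un}, which uses only the existence just obtained. They imply that the whole family $f^\tau$ converges, so that (ii) follows from Fatou's lemma, and that $f\in C([0,\infty);L^1)$.

\subsection{The entropy inequality}

Let $m>\frac N{N+2}$. If $m<1$, then
\begin{equation}\label{young}
f^m\le\delta\zz^2f+(\delta\zz^2)^{-\frac m{1-m}}\qquad\text{for all }\delta>0,
\end{equation}
and the last term is integrable on $Q$ by the condition on $m$. This has two consequences, which are obvious when $m>1$.
\begin{enumerate}[(E1)]
\item There is a constant $C$, depending on $f$ only through its mass, such that
\[
\mathcal F[f]:=\E[f]+\frac12\iint|x|^2f+C\ge\frac14\iint\zz^2f.
\]
\item If $f_n\to f$ in $L^1_{\rm loc}$, with $\|f_n\|_\infty$ and $\iint\zz^2f_n$ bounded, then $f_n^m\to f^m$ in $L^1(Q)$.
\end{enumerate}

Assume first that $\iint\zz^2\fin<\infty$. The shear preserves $\E$, so $f^\tau$ satisfies \eqref{ent} by (c). The functional $\mathcal F[f^\tau]$ does not increase between two shears, and each shear adds at most $\tau\iint\zz^2f^\tau\le4\tau\mathcal F[f^\tau]$ to it. Hence $\iint\zz^2f^\tau(t)\le Ce^{4t}$. We pass to the limit in \eqref{ent} by (E2), Fatou's lemma, and the lower semicontinuity of
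\[
D[f]=\sup_{\zeta\in C_c^\infty(Q;\R^d)}\iint\big(2fv\cdot\zeta-2f^m\dv_v\zeta-f|\zeta|^2\big).
\]
For general $\fin$, the solutions with data $\fin\mathbf 1_{\zz<n}$ increase to $f$, by (ii). Monotone convergence and the lower semicontinuity of $D$ then give (iv).

\subsection{Uniqueness}\label{sec:un}

Let $Y=\pa_t+v\cdot\na_x$. We first remove the friction. If $f$ solves \eqref{eq}, then $e^{-dt}f(t,x,e^{-t}v)$, regarded as a function of the new time $1-e^{-t}$, solves
\begin{equation}\label{nofr}
Yf=c(t)\,\Delta_vf^m,\qquad c(t)=(1-t)^{-3-d(m-1)},\qquad 0<t<1.
\end{equation}
The class of weak solutions is preserved, so we work with \eqref{nofr} on $(0,T)$, for any $T<1$.

\step{1}{Conservation of mass}
Let $\chi$ be a standard cut-off function and $\chi_R=\chi(\frac{x-tv}R)\chi(\frac vR)$. Then $Y\chi_R=0$, $|\Delta_v\chi_R|\le CR^{-2}$, and the support of $\chi_R(t)$ has measure $O(R^N)$. H\"older's inequality gives, for any weak solution,
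\[
\Big|\frac d{dt}\iint f\chi_R\Big|\le CR^{-2+N(1-m)_+}\longrightarrow0\qquad\text{as }R\to\infty .
\]
So mass is conserved. The same cut-offs show that
\begin{equation}\label{integ}
YU=\dv_vJ+\gamma\quad\text{with }U,J,\gamma\in L^1\qquad\Longrightarrow\qquad\frac d{dt}\iint U=\iint\gamma .
\end{equation}

\step{2}{A chain rule}
Let $f_1,f_2$ be weak solutions with the same datum $\fin$. Take a weak solution $\bar f$ with datum $\fin(x,-v)$, and set $f_i(t,x,v)=\bar f(-t,x,-v)$ for $t<0$. Then $f_1=f_2$ for $t<0$, and on $(-T,T)\times Q$
\[
Yf_i=\dv_vF_i,\qquad F_i=\operatorname{sign}(t)\,c(|t|)\,\na_vf_i^m\in L^2 .
\]
This extension avoids any discussion of initial traces. Drop the index $i$, fix $\eta>0$ and let $\omega=(f-\eta)_+$. We claim that
\begin{equation}\label{chain}
Y\frac{\omega^2}2=\dv_v(\omega F)-F\cdot\na_v\omega .
\end{equation}
Let $0\le\varphi\in C_c^\infty((-T,T)\times\R^{2d})$; on the torus we regard $f$ as periodic. The function $h=\varphi(f-\eta)$ satisfies
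\[
Yh=\dv_v(\varphi F)+(f-\eta)Y\varphi-F\cdot\na_v\varphi .
\]
Write $h=\tilde h+b$ with $b=-\varphi(\frac\eta4-f)_+$. Then $|b|\le\frac13h_-$. Moreover $\na_v\tilde h\in L^2$, because $\max(f,\frac\eta4)$ is a Lipschitz function of $f^m$. Lemma \ref{energy} in the Appendix therefore gives
\[
\int\varphi F\cdot\na_v(\varphi\omega)=\int\big((f-\eta)Y\varphi-F\cdot\na_v\varphi\big)\varphi\omega ,
\]
which is \eqref{chain} tested with $\varphi^2$. By polarisation, such squares span $C_c^\infty$. This proves the claim.

\step{3}{An $L^1$ estimate}
Let $\Theta(s)=\frac1{2\eta}\big((s-\eta)_+^2-(s-2\eta)_+^2\big)$. This function is convex, $0\le\Theta(s)\le s$, and $\Theta(s)\to s$ as $\eta\to0$. Set $u_i=\Theta(f_i)$. Subtracting \eqref{chain} at the levels $\eta$ and $2\eta$, we get
\[
Yu_i=\dv_vJ_i-\gamma_i,\qquad J_i=\Theta'(f_i)F_i\in L^1\cap L^2,\qquad\gamma_i=F_i\cdot\na_v\Theta'(f_i)\in L^1 .
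\]
For $t>0$ we have $\gamma_i\ge0$. As in \cite{HWZ}, conservation of mass controls this term: by \eqref{integ} and $u_i\le f_i$,
\begin{equation}\label{low}
\int_0^t\!\iint\gamma_i\le\iint(f_i-u_i)(t)\qquad\text{for a.e. }t>0.
\end{equation}

For $t>0$ we also have $J_i=a_i\na_vu_i$, where $a_i=m\,c(t)\max(f_i,\eta)^{m-1}$ lies between positive constants. Put $U=u_1-u_2$ and $J=J_1-J_2$. For bounded $s\ge s'\ge\eta$, convexity gives $\Theta(s)-\Theta(s')\ge\Theta(\eta+s-s')\ge C^{-1}(s-s')^2$. Hence $|a_1-a_2|^2\le C|U|$, and
\[
-\na_vU\cdot J=-a_1|\na_vU|^2-(a_1-a_2)\na_vU\cdot\na_vu_2\le C|U||\na_vu_2|^2 .
\]
Let $\beta(s)=\sqrt{s^2+\kappa^2}-\kappa$. Since $U$ is bounded and $\na_vU\in L^2$, mollification in $(t,x,v)$ and Friedrichs' commutator lemma give
\[
Y\beta(U)=\dv_v(\beta'(U)J)-\beta''(U)\na_vU\cdot J-\beta'(U)(\gamma_1-\gamma_2).
\]
Since $U=0$ for $t<0$, \eqref{integ} yields
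\[
\iint\beta(U(t))\le C\int_0^t\!\iint|U|\beta''(U)|\na_vu_2|^2+\int_0^t\!\iint(\gamma_1+\gamma_2).
\]
The function $|s|\beta''(s)$ is at most $1$ and tends to $0$ pointwise as $\kappa\to0$. Letting $\kappa\to0$ and using \eqref{low}, we find
\[
\|u_1(t)-u_2(t)\|_1\le\|f_1(t)-u_1(t)\|_1+\|f_2(t)-u_2(t)\|_1\qquad\text{for a.e. }t>0 .
\]
As $\eta\to0$, we have $u_i(t)\to f_i(t)$ in $L^1$, and so $f_1=f_2$. This completes the proof of Theorem \ref{thm1}.\qed

\section{Convergence by compactness}

We prove Theorem \ref{thm2}. It suffices to consider a compactly supported datum that does not depend on $\eps$. Indeed, suppose that this case is settled. Let $f^n_\eps$ be the solution with datum $\fin^n=\fin\mathbf 1_{\zz<n}$, and let $\rho^n\le M$ be the limit of its density. By Theorem \ref{thm1}(ii), $(\rho^n)$ is a Cauchy sequence in $C([0,T];L^1)$, and its limit $\rho$ solves \eqref{lim}. We conclude from
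\[
\|f_\eps(t)-f_\eps^n(t)\|_1\le\|f_{{\rm in},\eps}-\fin^n\|_1,\qquad\|G[\rho^n]-G[\rho]\|_1=\|\rho^n-\rho\|_1 .
\]

From now on, $f_{{\rm in},\eps}=\fin$ has compact support and $f_\eps\le G[M]$. Both $f_\eps$ and $f_\eps^m$ belong to $L^\infty(0,T;L^1)$. Hence \eqref{key} holds for $\varphi\in C_c^\infty(\Omega)$: test \eqref{eqe} with $\varphi(x+\eps v)\chi(v/R)$ and let $R\to\infty$.

\subsection{Uniform bounds}
We claim that, uniformly in $\eps\le1$ and $t\le T$,
\begin{equation}\label{bounds}
\iint\big(\zz^2f_\eps+f_\eps^m\big)(t)+\frac1{\eps^2}\int_0^tD[f_\eps]\le C .
\end{equation}
The entropy inequality and, when $\Omega=\R^d$, identity \eqref{key} with $\varphi(y)=|y|^2\chi(y/R)$ and $R\to\infty$, give
\[
\frac12\iint|v|^2f_\eps+\frac1{\eps^2}\int_0^tD[f_\eps]\le C+\frac1{1-m}\iint f_\eps^m,\qquad
\iint|x+\eps v|^2f_\eps\le C+C\int_0^t\!\iint f_\eps^m .
\]
If $m>1$, the claim follows at once. If $m<1$, we insert \eqref{young} with a small $\delta$ and obtain $A(t)\le C+C\int_0^tA$ for $A=\iint\zz^2f_\eps$. Gronwall's lemma then gives \eqref{bounds}.

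\subsection{Compactness of the density}
Equation \eqref{eqe} is invariant under translations in $x$. By contraction,
\[
\|\rho_\eps(t,\cdot+a)-\rho_\eps(t)\|_{L^1(\Omega)}\le\|\fin(\cdot+a,\cdot)-\fin\|_{L^1(Q)}.
\]
Together with \eqref{bounds}, this places all the $\rho_\eps(t)$ in a compact subset of $L^1(\Omega)$. Next, \eqref{bounds} gives
\begin{equation}\label{close}
\Big|\iint\varphi(x+\eps v)f_\eps-\int_\Omega\varphi\rho_\eps\Big|\le C\eps\|\na\varphi\|_\infty ,
\end{equation}
so that \eqref{key} implies \eqref{asc} with $\delta_n=\eps$. Along a subsequence, therefore, $\rho_\eps\to\rho$ in $C([0,T];L^1(\Omega))$, with $\rho\le M$ and $\rho(0)=\rho_{\rm in}$.

\subsection{Identification of the limit}

The next lemma replaces the functional inequalities of \cite[Appendix A]{BDM}.

\begin{lemma}\label{loc}
Let $0\le u_n\le G[M]$ on $\R^d$. If $\int u_n\to r$ and $\na u_n^m+vu_n\to0$ in $L^1$, then $u_n\to G[r]$ in $L^1$.
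\end{lemma}

\begin{proof}[{\bf Proof of Lemma \ref{loc}}]
The functions $u_n^m$ are bounded in $W^{1,1}_{\rm loc}$. Every subsequence thus has a further subsequence converging almost everywhere, and in $L^1$ by domination. The limit $u$ has mass $r$ and satisfies $\na u^m=-vu$. So $u$ is continuous and $u^m$ is of class $C^1$. Along each ray from the origin, $u$ is nonincreasing, and $u^{m-1}=u(0)^{m-1}-\frac{m-1}{2m}|v|^2$ as long as $u>0$. Hence $u=G[r]$.
\end{proof}

By \eqref{bounds} and the Cauchy--Schwarz inequality,
\[
\|\na_vf_\eps^m+vf_\eps\|_{L^1((0,T)\times Q)}\le C\eps .
\]
After a further extraction, Lemma \ref{loc} applies to $f_\eps(t,x,\cdot)$ for almost every $(t,x)$. Thus $\int|f_\eps-G[\rho]|\,dv\to0$ almost everywhere. This quantity is dominated by $\rho_\eps+\rho$, which converges in $L^1$. Therefore $f_\eps\to G[\rho]$ in $L^1((0,T)\times Q)$.

By (E2) and \eqref{bounds}, $f_\eps^m\to G[\rho]^m$ in the same space. Using \eqref{close} and \eqref{nu}, we pass to the limit in \eqref{key} and find that $\rho$ solves \eqref{lim}. Since this solution is unique, the whole family converges.\qed

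\section{Convergence of the relative entropy}

We prove Theorem \ref{thm3}. We have $f_{{\rm in},\eps}\to G[\rho_{\rm in}]\le G[\|\rho_{\rm in}\|_\infty]$ in $L^1(Q)$. Theorem \ref{thm2} thus gives the convergence of $f_\eps$, and $\rho_\eps\to\rho$ in $C([0,T];L^1)$. It remains to estimate $\mathscr H_\eps$. We use a lower bound on the dissipation, in the spirit of \cite{SS}.

First, $p$ is Lipschitz on $[0,T]\times\T^d$. Indeed, $w$ is bounded and Lipschitz by assumption, and $p(t)-p(s)$ vanishes somewhere because $\rho(t)$ and $\rho(s)$ have the same mass. By \eqref{nu}, $\nu(\rho)$ is a $C^1$ function of $p$ with derivative $\rho$. Hence
\[
\pa_t\nu(\rho)=\rho\,\pa_tp,\qquad\pa_t\rho+\dv(\rho w)=0 .
\]
With $j_\eps=\eps^{-1}\int vf_\eps\,dv$ we also have $\pa_t\rho_\eps+\dv j_\eps=0$. Testing the two continuity equations with $p$ gives
\begin{equation}\label{cont}
\Big[\int p\rho_\eps\Big]_0^t=\int_0^t\!\int(\rho_\eps\pa_tp-w\cdot j_\eps),\qquad
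\Big[\int p\rho\Big]_0^t=\int_0^t\!\int\rho\,(\pa_tp-|w|^2).
\end{equation}

The function $s\mapsto\frac{s^m}{m-1}+(\frac12|v-\eps w|^2-p)s$ attains its minimum on $[0,\infty)$ at $s=G[\rho](v-\eps w)$, where its value is $-s^m$. Hence $\mathscr H_\eps\ge0$ and $\mathscr H_\eps(0)=0$. By \eqref{ent} and (E1), $\iint|v|^2f_\eps$ is uniformly bounded, so that
\[
\mathscr H_\eps=\E[f_\eps]-\int p\rho_\eps+\int\nu(\rho)+O(\eps).
\]
Expanding $|\na_vf_\eps^m+vf_\eps-\eps wf_\eps|^2/f_\eps\ge0$ gives $\eps^{-2}D[f_\eps]\ge\int(2w\cdot j_\eps-|w|^2\rho_\eps)$. The entropy inequality and \eqref{cont} now yield
\begin{align*}
0\le\mathscr H_\eps(t)&\le\int_0^t\!\int\big(|w|^2\rho_\eps-2w\cdot j_\eps+\rho\,\pa_tp\big)-\Big[\int p\rho_\eps\Big]_0^t+C\eps\\
&=\Big[\int p\,(\rho_\eps-\rho)\Big]_0^t+\int_0^t\!\int(|w|^2-2\pa_tp)(\rho_\eps-\rho)+C\eps .
\end{align*}
The right-hand side tends to zero uniformly on $[0,T]$.\qed

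\appendix
\section{An energy identity for the positive part}

The lemma below is used only for uniqueness. Here $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\R^{1+2d})$, and $\na$, $\dv$, $\Delta$ act on $v$.

\begin{lemma}\label{energy}
Let $h\in L^2$ have compact support and satisfy $Yh=\dv F+B$ with $F,B\in L^2$. Assume that $h=\tilde h+b$, with $\na\tilde h\in L^2$ and $|b|\le\frac13h_-$. Then
\[
\langle F,\na h_+\rangle=\langle B,h_+\rangle .
\]
\end{lemma}

The hypothesis implies $h_+=\tilde h_+$, so $\na h_+\in L^2$. If $\na h$ itself were in $L^2$, mollification would prove the lemma. Instead we approximate $h_+$ by solving an equation, as in Landes' regularisation \cite{Lan}. An obstacle confines the Laplacian of the approximation to a set where the rough part $b$ can be absorbed.

\begin{proof}[{\bf Proof of Lemma \ref{energy}}]
Let $K=Y-\Delta$ and $\mathcal W=\{V\in L^2:\ YV,\Delta V\in L^2\}$. By cut-off and Friedrichs' lemma, $C_c^\infty$ is dense in $\mathcal W$. Each $V\in\mathcal W$ is $H^2$ in $v$ and $H^1$ along almost every line of the flow of $Y$. Hence $\langle YV,V\rangle=\langle YV,V_-\rangle=0$, and $YV=\Delta V=0$ almost everywhere on $\{V=0\}$.

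\step{1}{The linear estimate}
For $n>0$, the map $n+K:\mathcal W\to L^2$ is invertible, its inverse has norm at most $1/n$ on $L^2$, and
\begin{equation}\label{mr}
\|\Delta V\|\le2\|KV\|\qquad\text{for all }V\in\mathcal W.
\end{equation}
This is the maximal regularity estimate of \cite{Bou}, and we include a proof. Let $(\xi,\zeta)$ be the Fourier variables of $(x,v)$. Along each line $\zeta(t)=\zeta_0-t\xi$, the equation $(n+K)V=g$ is solved by
\[
\hat V(t)=\int_{-\infty}^te^{-\int_s^t(n+|\zeta|^2)}\,\hat g(s)\,ds .
\]
Since $\zeta$ is affine, $\int_s^t|\zeta|^2\ge\frac14(t-s)|\zeta(t)|^2$. The kernel $|\zeta(t)|^2e^{-\int_s^t|\zeta|^2}\mathbf 1_{s<t}$ thus has integral at most $4$ in $s$ and at most $1$ in $t$. Schur's test gives $\|\Delta V\|\le2\|(n+K)V\|$, and we let $n\to0$.

\step{2}{The obstacle problem}
For $\lambda\in(0,1]$, we construct $0\le V\in\mathcal W$ such that
\begin{equation}\label{obs}
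KV=g:=\lambda^{-1}(h-V)\mathbf 1_{V>0},\qquad h\le0\ \text{ a.e. on }\{V=0\}.
\end{equation}
By Step 1, the map $V\mapsto(n+\lambda^{-1}+K)^{-1}(\lambda^{-1}h+nV_+)$ is a strict contraction of $L^2$. Its fixed point $V_n$ solves
\[
KV_n=\lambda^{-1}(h-V_n)+\pi_n,\qquad\pi_n=n(V_n)_- .
\]
Multiplying by $-\pi_n$ gives $\|\pi_n\|\le\|h\|/\lambda$, so $V_n$ is bounded in $\mathcal W$. Weak limits $V\ge0$ and $\pi\ge0$ satisfy $KV=\lambda^{-1}(h-V)+\pi$. By lower semicontinuity,
\[
\langle\pi,V\rangle=\|\na V\|^2+\lambda^{-1}\langle V-h,V\rangle\le\liminf_n\,\langle\pi_n,V_n\rangle\le0 .
\]
Hence $\pi=0$ on $\{V>0\}$. On $\{V=0\}$ we have $KV=0$, and so $h=-\lambda\pi\le0$. This proves \eqref{obs}. In particular,
\[
|V-h_+|\le\lambda|g|,\qquad h_-\mathbf 1_{V>0}\le\lambda|g| .
\]

\step{3}{The limit $\lambda\to0$}
We test the equation for $h$ with $V$, and use $YV=g+\Delta V$:
\[
\langle F,\na V\rangle-\langle B,V\rangle=\langle h-V,YV\rangle=\lambda\|g\|^2+\|\na V\|^2-\langle\na\tilde h,\na V\rangle+\langle b,\Delta V\rangle .
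\]
Since $\Delta V=0$ on $\{V=0\}$, \eqref{mr} gives $|\langle b,\Delta V\rangle|\le\frac13\lambda\|g\|\,\|\Delta V\|\le\frac23\lambda\|g\|^2$. Therefore
\begin{equation}\label{last}
\frac\lambda3\|g\|^2+\|\na V\|^2\le\langle F+\na\tilde h,\na V\rangle-\langle B,V\rangle .
\end{equation}
As $\|V\|\le\|h\|+\lambda\|g\|$, both $\lambda\|g\|^2$ and $\|\na V\|$ are bounded. So $V\to h_+$ strongly and $\na V\rightharpoonup\na h_+$ weakly as $\lambda\to0$. Since $\langle\na\tilde h,\na h_+\rangle=\|\na h_+\|^2$, the limit of \eqref{last} gives $\langle F,\na h_+\rangle\ge\langle B,h_+\rangle$. The reflection $(t,x)\mapsto(-t,-x)$ changes the signs of $F$ and $B$, and gives the opposite inequality.
\end{proof}

\end{document}
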